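\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Injective real cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an injective real algebraic cellular automaton over $\Z$ is surjective if it is a cascade of compact, affine and scalar tracks. The same statement is false over every proper subfield of $\R$. This is a partial answer to a question of Ceccherini-Silberstein and Coornaert.
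\end{abstract}

\maketitle

Let $A$ be a real algebraic set. Every injective regular map $A\to A$ is surjective. This was proved by Bia\l ynicki-Birula and Rosenlicht \cite{br} for polynomial maps of $\R^d$, by Borel \cite{borel} for nonsingular $A$, and by Kurdyka \cite{kurdyka} in general. Parusi\'nski \cite{par} showed that such a map is a homeomorphism. Over an uncountable algebraically closed field, Gromov \cite{gromov} extended the implication from injective to surjective to algebraic cellular automata $A^\Z\to A^\Z$. Ceccherini-Silberstein and Coornaert \cite{cc} asked whether an injective algebraic cellular automaton over $\R$ can fail to be surjective.

The proof over an algebraically closed field has two steps: the image of an injective automaton contains the periodic configurations, and the image of every automaton is closed in the prodiscrete topology. The second step fails over $\R$ (see \cite{cc}). For instance, the automaton $\tau(x)_n=x_{n+1}-x_n^2$ attains every finite pattern, but it omits the constant configuration $1$.

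We do not settle the question in general. We answer it for automata that are built in triangular fashion from tracks of three kinds, which we call compact, affine and scalar: every injective automaton of this form is surjective (Theorem \ref{main}). The first two kinds are handled by classical arguments. The new case is that of a scalar track. Here the alphabet is any real algebraic set, possibly singular and noncompact, and each cell is transformed by a bijection depending on one real number read from a neighbor. The example above is of this kind, so injectivity has to be used a second time, to prove that the image is closed.

To do so we study the set of outputs for which a solution escapes to infinity. Either a family of intervals cover one another, which contradicts injectivity, or some such escape set is nonempty and has no cohomology with compact supports. A parity argument shows that in the second case the escape set carries a nonzero cycle mod $2$, which is impossible. The use of mod $2$ fundamental classes to prove surjectivity goes back to \cite{borel} and \cite{kurdyka}.

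We end with two examples. The first is a polynomial automaton with integer coefficients that is injective over every subfield $K\subset\R$ and surjective only for $K=\R$. So the implication fails over every archimedean real closed field other than $\R$. The second shows that the inverse of a bijective real polynomial automaton need not be continuous.

\section{Cascades}

A \emph{regular map} of real algebraic sets is a rational map whose denominators have no zeros on the source. Polynomial maps, which are the maps allowed in \cite{cc}, are regular. Algebraic sets carry the Euclidean topology. We will use the following form of the results quoted above.

\begin{thm}[\cite{kurdyka}, \cite{par}]\label{kp}
An injective regular map from a real algebraic set to itself is surjective, and it is a homeomorphism.
\end{thm}

A \emph{real algebraic cellular automaton} is a map $\tau:A^\Z\to A^\Z$ of the form
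$$
\tau(x)_n=\mu(x_{n-r},\dots,x_{n+r}),
$$
where $A$ is a nonempty real algebraic set and $\mu:A^{2r+1}\to A$ is regular.

Let $A\subset\R^N$. A \emph{scalar system} on $A$ is a map $S:A^\Z\to A^\Z$ of the form
\begin{equation}\label{scalar}
S(x)_n=\nu_n\big(x_n,\,g_{n+1}(x_{n+1})\big).
\end{equation}
Here $g_n:A\to\R$ and $\nu_n:A\times\R\to\R^N$ are regular, and we require that $\nu_n(\cdot,t)$ maps $A$ injectively into $A$ for every $t\in g_{n+1}(A)$. The data may vary arbitrarily with $n$, so $S$ need not commute with the shift.

Now suppose $A=A_1\times\cdots\times A_m$, and write a configuration as $x=(x^1,\dots,x^m)$ with \emph{tracks} $x^i\in A_i^\Z$. Suppose that the $i$th track of $\tau(x)$ depends only on $x^1,\dots,x^i$. Fixing $c=(x^1,\dots,x^{i-1})$ gives a map
$$
\tau^i_c:A_i^\Z\to A_i^\Z .
$$
We call $\tau$ a \emph{cascade} if for each $i$ one of the following conditions holds.
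\begin{enumerate}
\item[(a)] (Compact track.) The set $A_i$ is compact.
\item[(b)] (Affine track.) We have $A_i=\R^d$, and every $\tau^i_c$ is an affine map.
\item[(c)] (Scalar track.) Every $\tau^i_c$ is a scalar system, possibly after composing with a power of the shift and reversing the orientation of $\Z$.
\end{enumerate}
There is no restriction on the way a track depends on the earlier tracks.

\begin{thm}\label{main}
Every injective cascade is surjective.
\end{thm}

The proof is completed in Section \ref{proof}.

\begin{cor}
Let $\tau=\tau_k\circ\cdots\circ\tau_1$, where the $\tau_j$ are cascades with respect to possibly different decompositions of $A$. If $\tau$ is injective then it is surjective.
\end{cor}

\begin{proof}
The map $\tau_1$ is injective, hence bijective. So $\tau_k\circ\cdots\circ\tau_2$ is injective, and we conclude by induction.
\end{proof}

\section{Escape sets}\label{escape}

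Let $T\subset\R$ be semialgebraic, so that $T$ is a finite union of points and intervals. An \emph{end} of $T$ consists of a point $a\in\proj^1(\R)\setminus T$ and one of the two sides of $a$, such that $T$ contains all points near $a$ on that side. There are finitely many ends. For each end we choose a real M\"obius transformation $\beta$ such that $\beta(\infty)=a$ and the \emph{ray} $\beta([0,\infty))$ is contained in $T$ and approaches $a$ from the given side. Each ray is closed in $T$. Adding one point to $T$ for each end gives a compact space.

In this section and the next we study one step of a scalar system. Let $g,g':A\to\R$ be regular, with images $T$ and $T'$. Let $\nu:A\times\R\to\R^N$ be regular, and suppose that $\nu_t=\nu(\cdot,t)$ maps $A$ injectively into $A$ for all $t\in T'$. By Theorem \ref{kp} each $\nu_t$ is a homeomorphism of $A$.

The space $A$ is locally compact and locally connected. By a theorem of Arens \cite{arens}, inversion is therefore continuous for the compact-open topology on its homeomorphism group. So $(y,t)\mapsto\nu_t\inv(y)$ is continuous on $A\times T'$, and we obtain a continuous semialgebraic map
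\begin{equation}\label{phi}
\varphi:A\times T'\to T,\qquad \varphi(y,t)=g(\nu_t\inv(y)).
\end{equation}

Fix ends $e$ of $T$ and $e'$ of $T'$, with parametrizations $\beta$ and $\beta'$. Let $a=\beta(\infty)$. For $s\geq0$ put
$$
\sigma_s=\nu_{\beta'(s)}\inv:A\to A.
$$
The \emph{escape set} of the pair $(e',e)$ is
$$
E=\{y\in A\ ;\ g(\sigma_s(y))\to e\text{ as }s\to\infty\}.
$$
It is contained in the set
$$
E^{\pm}=\{y\in A\ ;\ g(\sigma_s(y))\to a\text{ in }\proj^1(\R)\text{ as }s\to\infty\},
$$
where no side is prescribed. Both sets are semialgebraic. We write $e'\rightsquigarrow e$ if $E\neq\emptyset$.

\begin{lem}\label{parity}
Let $Z\subset A$ be an irreducible algebraic set of dimension $k$. If $\dim(Z\cap E^\pm)=k$ then $\dim(Z\setminus E^\pm)<k$.
\end{lem}

\begin{proof}
Let $F=\R(Z)$. For an ordering $\alpha$ of $F$, let $F_\alpha$ be the real closure, and let $y_\alpha\in Z(F_\alpha)$ be the generic point of $Z$. A semialgebraic subset of $Z$ has dimension $k$ if and only if its extension to $F_\alpha$ contains $y_\alpha$ for some $\alpha$ (\cite{bcr} Ch.~7). So we have $y_\alpha\in E^\pm(F_\alpha)$ for one ordering $\alpha$, and we must prove the same for every other ordering $\gamma$.

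Let $\Lambda=F((\varepsilon))$. Each ordering $\gamma$ of $F$ extends uniquely to an ordering of $\Lambda$ with $\varepsilon>0$. Let $\Lambda_\gamma\supset F_\gamma$ be the real closure. Consider the equations
\begin{equation}\label{generic}
x\in A,\qquad \nu\big(x,\beta'(1/\varepsilon)\big)=y,
\end{equation}
where $y\in Z(F)$ is the generic point. After clearing denominators they are polynomial equations over $\Lambda$. By the Tarski--Seidenberg principle they have exactly one solution $x_\gamma$ in $\Lambda_\gamma$. This solution is the germ of the curve $s\mapsto\sigma_s(y_\gamma)$ at $s=1/\varepsilon=+\infty$.

Let $\ell$ be a real M\"obius transformation with $\ell(a)=0$. Then $y_\gamma\in E^\pm(F_\gamma)$ if and only if $\ell(g(x_\gamma))$ is infinitesimal over $F_\gamma$.

Let $L=\Lambda(x_\alpha)$, a finite extension of $\Lambda$. Every $\Lambda$-embedding $L\to\Lambda_\alpha$ takes $x_\alpha$ to a solution of \eqref{generic}, so there is exactly one such embedding. The other embeddings of $L$ into the algebraically closed field $\Lambda_\alpha(\sqrt{-1})$ occur in conjugate pairs. Thus $[L:\Lambda]$ is odd. It follows that for every $\gamma$ there is a $\Lambda$-embedding $L\to\Lambda_\gamma$, and by uniqueness it takes $x_\alpha$ to $x_\gamma$.

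The convex hull of $F_\gamma$ in $\Lambda_\gamma$ is a valuation ring whose intersection with $\Lambda$ is $F[[\varepsilon]]$. Since $\Lambda$ is complete, its valuation has only one extension to $L$. So the set of elements of $L$ that become infinitesimal in $\Lambda_\gamma$ does not depend on $\gamma$. This set contains $\ell(g(x_\alpha))$, which proves the lemma.
\end{proof}

We write $H_c^*$ for \v Cech cohomology with compact supports and coefficients in $\Z/2$. For a closed semialgebraic subset of $\R^N$ it is finite dimensional, and it is dual to Borel--Moore homology. A $k$-dimensional real algebraic set has a fundamental cycle mod $2$: in a triangulation, every $(k-1)$-simplex is a face of an even number of $k$-simplices (\cite{bh}, \cite{bcr} Ch.~11).

\begin{prop}\label{cycle}
Suppose that $E$ is nonempty and closed in $A$, and that $E$ is open in $E^\pm$. Then $H_c^k(E)\neq0$, where $k=\dim E$.
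\end{prop}

\begin{proof}
Let $Z$ be a $k$-dimensional irreducible component of the Zariski closure of $E$. Then $\dim(Z\cap E)=k$. Let $C$ be the set of points at which $Z$ has local dimension $k$. It is closed, and it is the support of the fundamental cycle of $Z$. By Lemma \ref{parity}, $C\cap E^\pm$ is dense in $C$.

Write $E=E^\pm\cap U$ with $U$ open in $A$. Then $C\cap E$ is dense in $C\cap U$. Since $E$ is closed, we get $C\cap E=C\cap U$. Thus $C\cap E$ is a nonempty open and closed subset of $C$, so it is the support of a nonzero $k$-cycle with closed support. This cycle lies in $E$. It does not bound in $E$, because $\dim E=k$.
\end{proof}

\section{Coverings of intervals}

We keep the notation of Section \ref{escape}. If escape is possible for one output, then suitable outputs bring arbitrarily distant intervals back to a fixed place.

\begin{prop}\label{cover}
Suppose $e'\rightsquigarrow e$. There is a number $c>0$ with the following property. For all $C>c$ and all $c'\geq0$, there are a point $y\in A$ and a compact interval $J\subset[c',\infty)$ such that
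$$
\varphi\big(y,\beta'(J)\big)\supset\beta([c,C]).
$$
\end{prop}

\begin{proof}
Define $\rho:T\to[0,\infty)$ by $\rho(\beta(s))=s$ for $s\geq0$, and $\rho=0$ off the ray of $e$. This function is continuous and semialgebraic. Put
$$
G=\rho\circ g,\qquad u_s=G\circ\sigma_s,\qquad Q_c=\{x\in A\ ;\ G(x)\geq c\}.
$$
Then $E=\{y\ ;\ u_s(y)\to\infty\}$.

Suppose the proposition is false. By the intermediate value theorem applied to $s\mapsto u_s(y)$, for every $c>0$ there are $C>c$ and $c'\geq0$ such that
\begin{equation}\label{nocover}
u_t(y)\geq C\ \Longrightarrow\ u_s(y)>c\qquad\text{for all }y\in A\text{ and all }s,t\geq c'.
\end{equation}

We will use the continuity of \v Cech cohomology. For a decreasing sequence of closed subsets $K_j$ of $\R^N$ we have
\begin{equation}\label{continuity}
H_c^*\Big(\bigcap_jK_j\Big)=\varinjlim H_c^*(K_j).
\end{equation}
The sets $Q_c$ have empty intersection, and each $H_c^*(Q_c)$ is finite dimensional. So for each $c$ the restriction $H_c^*(Q_c)\to H_c^*(Q_C)$ is zero for all large $C$.

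Using this and \eqref{nocover}, choose increasing sequences of positive numbers $c_j\to\infty$ and $s_j\to\infty$ such that for all $j\geq1$:
\begin{enumerate}
\item[(i)] if $s,t\geq s_j$ and $u_t(y)\geq c_{j+1}$, then $u_s(y)>c_j$;
\item[(ii)] the restriction $H_c^*(Q_{c_j})\to H_c^*(Q_{c_{j+1}})$ is zero.
\end{enumerate}
Let
$$
K_j=\{y\in A\ ;\ u_{s_j}(y)\geq c_j\}=\sigma_{s_j}\inv(Q_{c_j}).
$$
By (i) we have
\begin{equation}\label{stay}
u_s(y)>c_j\qquad\text{for }y\in K_{j+1}\text{ and }s\geq s_j.
\end{equation}
Hence $K_{j+1}\subset K_j$ and $\bigcap K_j\subset E$. Conversely, if $y\in E$ then (i) with $t$ large gives $u_{s_j}(y)>c_j$ for every $j$. Therefore $E=\bigcap K_j$, and $E$ is closed.

The open set $U=\{y\ ;\ u_{s_2}(y)>c_2\}$ contains $E$. By \eqref{stay}, if $y\in U$ then $g(\sigma_s(y))$ lies on the ray of $e$ for all $s\geq s_1$. So $E=E^\pm\cap U$. Proposition \ref{cycle} now gives
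\begin{equation}\label{nonzero}
H_c^*(E)\neq0.
\end{equation}

On the other hand, \eqref{stay} gives a homotopy
$$
h:K_{j+1}\times[s_j,s_{j+1}]\to Q_{c_j},\qquad h(y,s)=\sigma_s(y).
$$
It is proper, since $(y,s)\mapsto(\sigma_s(y),s)$ is a homeomorphism of $A\times[s_j,s_{j+1}]$ and $K_{j+1}$ is closed. At $s=s_j$ it is the inclusion $K_{j+1}\subset K_j$ followed by the homeomorphism $\sigma_{s_j}:K_j\to Q_{c_j}$. At $s=s_{j+1}$ it factors through the inclusion $Q_{c_{j+1}}\subset Q_{c_j}$. By (ii), the restriction $H_c^*(K_j)\to H_c^*(K_{j+1})$ is therefore zero. So $H_c^*(E)=0$ by \eqref{continuity}, contradicting \eqref{nonzero}.
\end{proof}

\section{Surjectivity}\label{proof}

\begin{thm}\label{scalarthm}
Every injective scalar system is surjective.
\end{thm}

\begin{proof}
Let $S$ be given by \eqref{scalar}. Let $T_n=g_n(A)$, and define $\varphi_n:A\times T_{n+1}\to T_n$ by \eqref{phi}, using $\nu_n$ and $g_n$. For $y\in A^\Z$, the formulas
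$$
t_n=g_n(x_n),\qquad x_n=\nu_n(\cdot,t_{n+1})\inv(y_n)
$$
give a bijection between the solutions of $S(x)=y$ and the sequences $t\in\prod T_n$ satisfying
\begin{equation}\label{recursion}
t_n=\varphi_n(y_n,t_{n+1}),\qquad n\in\Z.
\end{equation}

A \emph{chain} starting at level $n$ is a finite or infinite sequence $e_n,e_{n+1},\dots$, where $e_j$ is an end of $T_j$ and $e_{j+1}\rightsquigarrow e_j$.

\begin{lem}\label{nochain}
If $S$ is injective then there is no infinite chain.
\end{lem}

\begin{proof}
We use the familiar argument with covering intervals from one-dimensional dynamics (\emph{cf.}\ \cite{ly}). Suppose $e_n,e_{n+1},\dots$ is an infinite chain. Let $\beta_j$ parametrize the ray of $e_j$, and let $c_j$ be the number given by Proposition \ref{cover} for $e_{j+1}\rightsquigarrow e_j$.

Put $J_n=[c_n,c_n+1]$. Given a compact interval $J_j\subset[c_j,\infty)$, the proposition provides $y_j\in A$ and a compact interval $J_{j+1}\subset[c_{j+1},\infty)$ such that
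$$
\varphi_j\big(y_j,\beta_{j+1}(J_{j+1})\big)\supset\beta_j(J_j).
$$
This defines $y_j$ for all $j\geq n$. Choose $y_j$ arbitrarily for $j<n$.

Every $t_n\in\beta_n(J_n)$ extends to a solution of \eqref{recursion} for this $y$. For $j>n$ we choose $t_j\in\beta_j(J_j)$ successively, and for $j<n$ we use \eqref{recursion} as a definition. So $y$ has infinitely many preimages.
\end{proof}

Now fix $y\in A^\Z$ and $n\in\Z$. Each $T_j$ has finitely many ends. By Lemma \ref{nochain} and K\"onig's lemma, there is $M=M(n)>n$ such that no chain $e_n,\dots,e_M$ exists. We claim that
$$
\Phi=\varphi_n(y_n,\cdot)\circ\cdots\circ\varphi_{M-1}(y_{M-1},\cdot):T_M\to T_n
$$
has its image in a compact subset $B_n$ of $T_n$.

Let $t_M$ tend to an end of $T_M$ along its ray, and define $t_{M-1},\dots,t_n$ by \eqref{recursion}. Each $t_j$ is a semialgebraic function of the parameter. So it either converges in $T_j$ or tends to an end of $T_j$. If all the $t_j$ tended to ends, these ends would form a chain. Hence some $t_j$ converges in $T_j$, and by continuity $t_n$ converges in $T_n$. Thus $\Phi$ extends to a continuous map into $T_n$ from the compactification of $T_M$ by its ends. This proves the claim.

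For each $p\geq0$ choose $t^{(p)}_p\in T_p$, and define $t^{(p)}_j$ for $j<p$ by \eqref{recursion}. We have $t_n^{(p)}\in B_n$ as soon as $p\geq M(n)$. By a diagonal argument, a subsequence converges in every coordinate to some $t\in\prod T_n$. Since the maps $\varphi_n$ are continuous, $t$ satisfies \eqref{recursion}. So $y$ is in the image of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on the number $m$ of tracks, the case $m=0$ being trivial. Write $A=B\times A_m$ and
$$
\tau(c,x)=(\tau'(c),\tau_c(x)),
$$
where $\tau'$ is a cascade on $B=A_1\times\cdots\times A_{m-1}$ and $\tau_c=\tau^m_c$. Since $\tau$ is injective, so is every $\tau_c$. We claim that every $\tau_c$ is surjective. For a scalar track this is Theorem \ref{scalarthm}.

For the other two kinds we use periodic configurations, as in \cite{gromov} and \cite{cc}. Fix $c\in B^\Z$ and $y\in A_m^\Z$, and let $p\geq0$. Choose configurations $\tilde c$ and $\tilde y$ with a common period $q$ that agree with $c$ and $y$ on $[-p-r,p+r]$. The map $\tau_{\tilde c}$ restricts to an injective regular self-map of the algebraic set $A_m^q$ of $q$-periodic configurations. By Theorem \ref{kp} it attains $\tilde y$. Hence the set
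$$
X_p=\{x\in A_m^{[-p-r,\,p+r]}\ ;\ \tau_c(x)_n=y_n\text{ for }|n|\leq p\}
$$
is nonempty. We have $\tau_c\inv(y)=\varprojlim X_p$.

For a compact track the sets $X_p$ are compact, so the limit is nonempty. For an affine track they are finite dimensional affine spaces, and the restriction maps are affine. For fixed $p$ the images of the sets $X_{p'}$ in $X_p$ stabilize as $p'\to\infty$. The stable images map onto one another, so again the limit is nonempty. This proves the claim.

Next we show that $\tau'$ is injective. Suppose $\tau'(c)=\tau'(c')$, and take any $x\in A_m^\Z$. By the claim there is $x'$ with $\tau_{c'}(x')=\tau_c(x)$. Then $\tau(c,x)=\tau(c',x')$, so $c=c'$.

By induction $\tau'$ is surjective. Together with the claim, this shows that $\tau$ is surjective.
\end{proof}

\begin{rem}
Theorem \ref{scalarthm} fails for continuous semialgebraic data, even if all the maps $\nu_t$ are assumed to be homeomorphisms. Take $A=(0,1)$ and $g(x)=x$, and define $\nu_t$ by
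$$
\nu_t\inv(y)=(1-t/2)\max(2y-1,0)+ty/2 .
$$
The right side is $\frac14$-Lipschitz in $t$, so the system is injective. For $y_n=\frac12$ the equations are $x_{n+1}=4x_n$, and they have no solution in $(0,1)^\Z$. The escape set of the end at $0$ is $(0,\frac12]$, which has no cohomology with compact supports. Lemma \ref{parity} is what rules out such a set in the algebraic case.
\end{rem}

\section{Two examples}

The surjectivity in Theorem \ref{kp} holds over every real closed field, by the Tarski--Seidenberg principle. Theorem \ref{main} does not.

\begin{thm}\label{subfield}
Let $K$ be a subfield of $\R$. Define a polynomial automaton on the alphabet $K^2$ by $\tau(r,z)=(s,w)$, where
$$
s_n=(1+z_{n+1}^2)\,r_n,\qquad w_n=(1+s_n^2)\,z_n-r_n .
$$
Then $\tau$ is injective, and it is surjective if and only if $K=\R$.
\end{thm}

\begin{proof}
Put $H(z)=1/(1+z^2)$. The equation $\tau(r,z)=(s,w)$ is equivalent to
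\begin{equation}\label{ex1}
r_n=s_nH(z_{n+1}),\qquad z_n=\frac{w_n+s_nH(z_{n+1})}{1+s_n^2}.
\end{equation}
We have $0<H\leq1$ and $|H'|\leq1$. So any two real solutions satisfy
$$
|z_n-z'_n|\leq\tfrac12\min\big(1,\,|z_{n+1}-z'_{n+1}|\big)
$$
for all $n$, and they are equal. Thus $\tau$ is injective over $\R$, and hence over $K$. Over $\R$ it is a scalar system with $g(r,z)=z$, so it is surjective by Theorem \ref{scalarthm}.

Suppose $K\neq\R$, and choose $z_0\in\R\setminus K$. Let $s_n=1$ for all $n$. Given $z_n$ with $n\geq0$, choose $w_n\in\Q$ such that $0<2z_n-w_n\leq1$, and then choose $z_{n+1}\in\R$ with $H(z_{n+1})=2z_n-w_n$. For $n<0$ put $w_n=0$ and define $z_n$ by \eqref{ex1}. The configuration $(s,w)$ has rational entries, and its only real preimage has $z_0\notin K$.
\end{proof}

The last assertion of Theorem \ref{kp} does not extend to cascades, even over $\R$.

\begin{thm}\label{discont}
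There is a bijective polynomial automaton on the alphabet $\R^3$ whose inverse is not continuous for the product of the Euclidean topologies.
\end{thm}

\begin{proof}
For a configuration $(v,r,z)$ put
$$
d_n=2(1+v_{n+1}^2)\,v_n-v_{n+1},\qquad P_n=(1+v_n^2)(1+d_n^2z_{n+1}^2).
$$
Define $\tau(v,r,z)=(v,s,w)$ by
$$
s_n=P_nr_n,\qquad w_n=(1+s_n^2)\,z_n-r_nv_nz_{n+1}.
$$
This is a cascade with an affine track $v$ and a scalar track $(r,z)$. Its equations are equivalent to $r_n=s_n/P_n$ together with
\begin{equation}\label{ex2}
z_n=\frac{w_n+s_nh_n(z_{n+1})}{1+s_n^2},\qquad
h_n(z)=\frac{v_nz}{(1+v_n^2)(1+d_n^2z^2)} .
\end{equation}
We have $|h_n'|\leq\frac12$ for all $n$. Moreover $|h_n|\leq1$ whenever $|d_n|\geq\frac12|v_n|$.

The last inequality holds for arbitrarily large $n$. Otherwise, for all large $n$ we would have $v_n\neq0$ and
$$
|v_n|\leq\frac23\cdot\frac{|v_{n+1}|}{1+v_{n+1}^2}\leq\min\Big(\frac13,\ \frac23|v_{n+1}|\Big),
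$$
which is impossible. So two solutions of \eqref{ex2} satisfy $|z_n-z'_n|\leq\frac14|z_{n+1}-z'_{n+1}|$ for all $n$, and $|z_n-z'_n|\leq1$ for arbitrarily large $n$. They are therefore equal. Thus $\tau$ is injective, and it is bijective by Theorem \ref{main}.

For $p\geq1$ we construct a configuration $x^{(p)}=(v,r,z)$. Put $v_p=1$ and
$$
v_n=\frac{v_{n+1}}{2(1+v_{n+1}^2)}\qquad(n<p).
$$
Then $d_n=0$ and $0<v_n\leq2^{n-p}$ for $n<p$. Define $z_n$ for $n\leq p$ by
$$
z_0=1,\qquad z_n=\frac{v_n}{2(1+v_n^2)}\,z_{n+1}\quad(n<p).
$$
Put $v_n=z_n=0$ for $n>p$, and $r_n=1/P_n$ for all $n$.

By \eqref{ex2} we have $\tau(x^{(p)})_n=(v_n,1,0)$ for $n<p$. So $\tau(x^{(p)})$ converges to the constant configuration $(0,1,0)$, which is fixed by $\tau$. But $x^{(p)}$ does not converge to this configuration, since $z_0=1$ for every $p$.
\end{proof}

The restriction to one real number in \eqref{scalar} is used twice in the proof of Theorem \ref{scalarthm}. A subset of $\R$ can be left along only finitely many rays, and the intermediate value theorem turns oscillation into covering. The following case of the question in \cite{cc} is the next one that our argument leaves open.

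\begin{question}
Does Theorem \ref{scalarthm} hold if the maps $g_n$ take values in $\R^2$?
\end{question}

\end{document}
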